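\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Energy Conservation for the Hydrostatic Euler Equations Below the Exponent $\frac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boutros, Markfelder and Titi proved that a weak solution of the hydrostatic Euler equations with square integrable vertical velocity conserves energy if its horizontal velocity lies in $L^4_tB^\alpha_{4,\infty}$ with $\alpha>\frac12$. They suggested that $\frac12$ is the Onsager exponent for such solutions. We show that it is not: the same theorem holds, with no further hypothesis, for $\alpha\geq\frac{3-\sqrt5}{2}=0.3819\ldots$

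We then reach the exponent $\frac13$ for H\"older continuous solutions whose vertical velocity is merely bounded. Energy is conserved for every $\alpha>\frac13$ provided that the pressure is of class $C^{2\alpha}$, and in this class the exponent $\frac13$ is optimal. No assumption on the pressure is needed if the values of the horizontal velocity on a vertical line are never collinear. The proof estimates the vertical momentum flux along trajectories by means of a hierarchy of martingales.
\end{abstract}

\noindent\textbf{Keywords:} Onsager's conjecture, energy conservation, hydrostatic Euler equations, primitive equations, martingales

\noindent\textbf{Mathematics Subject Classification:} 35Q35 (primary), 35D30, 76B99 (secondary)

\section{Introduction}
This paper concerns the hydrostatic Euler equations with rotation, or inviscid primitive equations,
\begin{align}
&\partial_tu+\nabla\cdot(u\otimes u)+\partial_z(wu)+\Omega u^\perp+\nabla p=0,\label{mom}\\
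&\partial_zp=0,\qquad \nabla\cdot u+\partial_zw=0.\label{div}
\end{align}
The unknowns are the horizontal velocity $u\in\R^2$, the vertical velocity $w$ and the pressure $p$. The constant $\Omega$ is the Coriolis parameter, and $\nabla$ acts on the horizontal variable $x$ only. We work on the unit torus $(x,z)\in\T^2\times\T$. This includes flows in a periodic channel with impermeable walls, by even reflection of $u,p$ and odd reflection of $w$.

Smooth solutions conserve the energy
\[
E(t)=\int_{\T^3}|u(t,x,z)|^2\,dx\,dz.
\]
Since $w$ is recovered from \eqref{div} at the cost of a horizontal derivative, one may expect that weak solutions need much more regularity to conserve $E$ than they do for the Euler equations. We will see that most of this loss, and under additional assumptions all of it, can be avoided.

The viscous primitive equations are globally well-posed \cite{CT}. The inviscid system is linearly ill-posed in Sobolev spaces \cite{Re} and can develop singularities \cite{CINT}. Weak solutions have been obtained by convex integration in \cite{CM,BMT2,BMT3}, and they need not conserve energy.

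For the Euler equations, Onsager \cite{On} predicted that the H\"older threshold for energy conservation is $\frac13$. Conservation above it was proved in \cite{Ey,CET}, and a local version in \cite{DR}. Non-conservative solutions up to the threshold were constructed by Isett \cite{Is} in three dimensions and by Giri and Radu \cite{GR} in two.

The corresponding question for \eqref{mom}--\eqref{div} was raised by Boutros, Markfelder and Titi \cite{BMT}. Their main theorem concerns type I weak solutions, for which $w$ is square integrable (Definition \ref{def}). It gives conservation of energy if $u\in L^4((0,T);B^\alpha_{4,\infty}(\T^3))$ with $\alpha>\frac12$. Their criteria with a smaller exponent require either positive regularity of $w$ or more than one horizontal derivative of $u$. Ne\v{c}asov\'a, Tang, Wiedemann and Zhu \cite{NTWZ} treat bounded domains, with horizontal and vertical exponents both above $\frac12$. To our knowledge the exponent $\frac12$ has not been lowered since. Our first result does so without changing the other hypotheses.

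\begin{theorem}\label{A}
Let $(u,w,p)$ be a type I weak solution with $u\in L^4((0,T);B^\alpha_{4,\infty}(\T^3))$, where
\[
\alpha\geq\alpha_*:=\frac{3-\sqrt5}{2}.
\]
Then $E(t_1)=E(t_2)$ for almost all $t_1,t_2\in(0,T)$.
\end{theorem}

Our second result reaches Onsager's exponent, still with no regularity of $w$ beyond boundedness.

\begin{theorem}\label{B}
Let $\frac13<\alpha<\frac12$, and let $(u,w,p)$ be a type I weak solution with $u\in L^\infty((0,T);C^\alpha(\T^3))$ and $w\in L^\infty((0,T)\times\T^3)$. Assume one of the following:
\begin{enumerate}
\item[(i)] $p\in L^\infty((0,T);C^{2\alpha}(\T^2))$;
\item[(ii)] there is no $(t,x)$ for which the curve $z\mapsto u(t,x,z)$ lies in a straight line.
\end{enumerate}
Then $E$ is constant. On the other hand, for every $0<\alpha<\frac13$ there is a type I weak solution with $u\in L^\infty_tC^\alpha$, $w=0$ and $p\in L^\infty_tC^{2\alpha}$ whose energy is not constant.
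\end{theorem}

Here $u$ denotes the continuous representative, see section \ref{s:col}. The last assertion is a direct consequence of \cite{GR}. Condition (i) is the regularity which the pressure always has for the Euler equations \cite{CD}.

Theorem \ref{A} follows from the identity of Duchon and Robert \cite{DR}, used with different horizontal and vertical scales, together with a cancellation in the horizontal variable. For Theorem \ref{B} we do not estimate the energy flux at a fixed time. We show that the vertical momentum flux, integrated along a trajectory, is balanced by a random vertical displacement of mean zero. Successive displacements form a martingale, so $n$ errors add up like $\sqrt n$. Running the martingales both forwards and backwards in time shows that they rarely cross a layer in which $u$ varies. The use of trajectories of mollified velocities follows Isett \cite{Is2}, and the square root gain is in the spirit of L\^e's stochastic sewing lemma \cite{Le}.

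The paper is organised as follows. Theorem \ref{A} is proved in section \ref{s:bes}. The estimate for the momentum flux is stated in section \ref{s:col} and proved in section \ref{s:ind}. In section \ref{s:en} we deduce Theorem \ref{B}. Section \ref{s:con} collects the results and says what remains open.

\section{A sufficient condition in terms of Besov spaces}\label{s:bes}
\begin{definition}\label{def}
A type I weak solution is a distributional solution of \eqref{mom}--\eqref{div} on $(0,T)\times\T^3$ with $u\in L^\infty_tL^2$, $w\in L^2_tL^2$ and $p\in L^\infty_tL^1$.
\end{definition}
The definition in \cite{BMT} also imposes the wall condition on $w$, which we will not need. We write $\delta_\xi f=f(\cdot+\xi)-f$ for $\xi=(y,r)\in\R^2\times\R$. Purely horizontal and purely vertical increments are denoted by $\delta_y$ and $\delta_r$. Throughout, $\varphi(y)=C\exp(-1/(1-|y|^2))$ for $|y|<1$ is the standard mollifier on $\R^2$, and $\varphi_\epsilon=\epsilon^{-2}\varphi(\cdot/\epsilon)$.

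The cancellation we need is a form of Marchaud's inequality.

\begin{lemma}\label{march}
Let $0<\alpha<\frac12$. If $\|\delta_ya\|_{L^2}\leq P|y|^\alpha$ and $\|\delta_yb\|_{L^2}\leq Q|y|^\alpha$ for all $y\in\R^2$, where $a,b\in L^2(\T^3)$, then $|\int a\,\delta_yb|\lesssim PQ|y|^{2\alpha}$.
\end{lemma}
\begin{proof}
The function $q(y)=\int a\,\delta_yb$ is bounded, and $q(2y)-2q(y)=\int\delta_{-y}a\,\delta_yb$. Hence
\[
|2^{-k-1}q(2^{k+1}y)-2^{-k}q(2^ky)|\leq2^{-k}PQ|2^ky|^{2\alpha}.
\]
Sum over $k\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may take $\alpha=\alpha_*$. Put $N(t)=\|u(t)\|_{B^\alpha_{4,\infty}}$, so that $\|\delta_\xi u\|_{L^4}\leq N|\xi|^\alpha$. Let $\psi_\eta$ be an even mollifier on $\R$ at scale $\eta$, and set $\Phi(y,r)=\varphi_\epsilon(y)\psi_\eta(r)$ with $0<\epsilon\leq\eta\leq1$.

We test \eqref{mom} with $\Phi*u$. The pressure and Coriolis terms vanish. As in \cite{DR} and \cite[Section 2]{BMT}, where only the evenness of the kernel is used, we obtain
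\begin{equation}\label{DR}
\frac d{dt}\int u\cdot(\Phi*u)=-\frac12(\Pi_h+\Pi_v),
\end{equation}
where
\[
\Pi_h=\int\nabla\varphi_\epsilon(y)\psi_\eta(r)\cdot\int_{\T^3}\delta_\xi u\,|\delta_\xi u|^2\,d\xi,\qquad
\Pi_v=\int\varphi_\epsilon(y)\psi'_\eta(r)\int_{\T^3}\delta_\xi w\,|\delta_\xi u|^2\,d\xi.
\]
Fix $r$ and write $\delta_\xi u=d+\delta_yf$, where $d=\delta_ru$ and $f=u(\cdot,\cdot+r)$. Every quadratic form $Q$ satisfies
\begin{equation}\label{quad}
\|\delta_yQ(d)\|_{L^2}\lesssim N^2\eta^\alpha|y|^\alpha\qquad(y\in\R^2).
\end{equation}

For $\Pi_h$ we expand, with a matrix-valued $Q$,
\[
\delta_\xi u|\delta_\xi u|^2=d|d|^2+Q(d)\delta_yf+O\big((|d|+|\delta_yf|)|\delta_yf|^2\big).
\]
The first term does not depend on $y$, so it contributes nothing. Lemma \ref{march} and \eqref{quad} apply to the second term, and H\"older's inequality to the third. Thus $|\Pi_h|\lesssim N^3\epsilon^{2\alpha-1}\eta^\alpha$.

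In $\Pi_v$, replacing $|\delta_\xi u|^2$ by $|d|^2$ changes the inner integral by $O(\|\delta_\xi w\|_{L^2}N^2\epsilon^\alpha\eta^\alpha)$. Integration in $y$ then turns $\delta_\xi w$ into $\delta_rw^\epsilon+(w^\epsilon-w)$, where $w^\epsilon=\varphi_\epsilon*w$. By \eqref{div} we have $\partial_zw^\epsilon=\int\nabla\varphi_\epsilon(y)\cdot\delta_yu\,dy$. So Lemma \ref{march} gives
\[
\Big|\int\delta_rw^\epsilon\,|d|^2\Big|\lesssim N^3\eta^{1+\alpha}\epsilon^{2\alpha-1}.
\]
Next split $w=w_1+w_2$, with $w_2$ smooth and $w_1$ arbitrarily small in $L^2_tL^2$. Moving the mollifier from $w_1$ to $|d|^2$ and using \eqref{quad}, we find
\[
\Big|\int(w^\epsilon-w)|d|^2\Big|\lesssim N^2\epsilon^\alpha\eta^\alpha\big(\|w_1\|_{L^2}+\epsilon^{1-\alpha}\|\nabla w_2\|_{L^2}\big).
\]
Since $N\in L^4(0,T)$ and $\delta_\xi w\to0$ in $L^2_tL^2$, we conclude that
\[
\int_0^T\big(|\Pi_h|+|\Pi_v|\big)\,dt\lesssim\epsilon^{2\alpha-1}\eta^\alpha+o(1)\,\epsilon^\alpha\eta^{\alpha-1}\qquad(\eta\to0).
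\]
Take $\eta=\lambda\epsilon^{1-\alpha}$. Because $(1-\alpha)^2=\alpha$, the right-hand side equals $\lambda^\alpha+o(1)\lambda^{\alpha-1}$. Letting $\epsilon\to0$ and then $\lambda\to0$ in \eqref{DR} gives $E'=0$ in $\mathcal D'(0,T)$.
\end{proof}

\section{The momentum balance in thin columns}\label{s:col}
From now on $\frac13<\alpha<\frac12$, $u\in L^\infty_tC^\alpha$ and $w\in L^\infty$. We normalise $p$ to have mean zero. It solves
\begin{equation}\label{peq}
-\Delta p=\nabla\cdot\int_\T\big(\nabla\cdot(u\otimes u)+\Omega u^\perp\big)\,dz,
\end{equation}
so $p\in L^\infty_tC^\alpha$. If a bar denotes a spatial mollification at scale $r$, then
\begin{equation}\label{moll}
\partial_t\bar u+\bar u\cdot\nabla\bar u+\bar w\,\partial_z\bar u+\Omega\bar u^\perp+\nabla\bar p=-\nabla\cdot R-\partial_zF,
\end{equation}
where $R=\overline{u\otimes u}-\bar u\otimes\bar u=O(r^{2\alpha})$ and $F=\overline{wu}-\bar w\bar u=O(r^\alpha)$, as in \cite{CET}. Mollifying in all three variables gives $|\partial_t\bar u|\lesssim r^{\alpha-1}$. Hence $u$ is of class $C^\alpha$ jointly in $(t,x,z)$.

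Until the end of section \ref{s:reg} we also assume that $p\in L^\infty_tC^{2\alpha}$.

\subsection{Choice of parameters}
Fix $a_0\in(\frac{1+\alpha}4,\alpha)$, which is possible because $\alpha>\frac13$, and put $\kappa=(\alpha-a_0)/2$. Fix a large integer $m$. For small $\ell>0$ and $j\geq0$ define
\begin{gather*}
\ell_j=\ell^{\,2^{j/m}},\qquad a_j=\max\{a_0-j/m^2,\ \alpha/2\},\qquad L=\lceil\log^2\ell\rceil,\\
A_j=\ell_j^{a_j},\qquad B_j=\ell_j^{-2/m}A_j,\qquad\tau_j=\ell_j^{1+\alpha}A_j^{-2},\qquad\epsilon_j=\tau_jB_j/\ell_{j+1}.
\end{gather*}
Thus $\ell_j$ is a horizontal length, $\tau_j$ is a time, and $A_j,B_j$ are velocities. For $j\leq k\leq j+m$ let
\[
\sigma_{j,k}=\sum_{j\leq i<k}\ell_i^{\alpha-6/m}\sqrt{\tau_j/\tau_i},\qquad\mu_{j,k}=A_k\tau_j.
\]

All statements below are for sufficiently small $\ell$. Implicit constants may depend on $m$ and on the solution, but not on $\ell$. We write $X\la Y$ if $X\leq L^CY$ for some constant $C$, and $X\ll Y$ if $X\leq\ell^{c}Y$ for some constant $c>0$. Only boundedly many values of $j$ will occur, so constants and powers of $L$ may be lost at each of them. Note that $2^{-L}$ is smaller than every power of $\ell$.

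\begin{lemma}
If $m$ is large enough in terms of $\alpha$ and $a_0$, then
\begin{gather}
\ell_j^{\alpha-6/m}\ll A_{j+1}\ll A_j,\qquad B_{j+1}\ll B_j\ll1,\qquad1\leq\tau_j/\tau_{j+1}\leq\ell_j^{-1/m},\label{par1}\\
\epsilon_j\ll1,\qquad\epsilon_jB_j\leq\ell_j^{\alpha-5/m},\qquad A_0B_0\ll\tau_0,\qquad A_0^3\ll\ell,\label{par2}\\
\sigma_{j,j+m}\leq\ell_j^\kappa A_j,\qquad\mu_{j,j+m}\leq\ell_j^\kappa A_j^{1+1/\alpha}.\label{par3}
\end{gather}
\end{lemma}
\begin{proof}
Write each quantity as a power of $\ell_j$. The first two lines follow from $2^{1/m}=1+m^{-1}\log2+O(m^{-2})$, $0\leq a_j-a_{j+1}\leq m^{-2}$ and the choice of $a_0$.

The term of $\sigma_{j,j+m}$ with $\ell_i=\ell_j^\lambda$, $1\leq\lambda\leq2$, has exponent
\[
\lambda\alpha-\tfrac12(\lambda-1)(1+\alpha-2a_j),
\]
up to an absolute multiple of $1/m$. This affine function equals $\alpha$ at $\lambda=1$ and $a_j+\frac12(3\alpha-1)$ at $\lambda=2$. Both values are at least $a_j+2\kappa$. Up to a similar error, the exponent of $\mu_{j,j+m}$ is $1+\alpha\geq a_j(1+1/\alpha)+2\kappa$.
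\end{proof}

\subsection{Columns}
For $0\leq j\leq m^2$ let $\chi_j=\varphi_{\ell_j}*\varphi_{\ell_{j+1}}*\dots*\varphi_{\ell_{m^2}}$. This is a horizontal mollifier at scale $\ell_j$.

\begin{definition}
A \emph{$j$-column} with velocity $U\in\R^2$ is given by an axis $X(t)$ with $\dot X=U$. The column average of a function $f$ is $\bar f(t,z)=(\chi_j*f)(t,X(t),z)$. A \emph{flow line} is a solution of $\dot\gamma=\bar w(t,\gamma)$, where $z$ is regarded as a real variable.
\end{definition}

By \eqref{div}, $|\partial_z\bar w|\lesssim\ell_j^{\alpha-1}$, so flow lines are unique. For $c\in\R^2$ consider the $\R^2$-valued form
\[
\nu_c=(\bar u-c)\,dz-\overline{w(u-c)}\,dt
\]
on the $(t,z)$-plane. The equations say that $d\nu_c=G\,dt\wedge dz$, where $G$ is the column average of
\[
-\sum_{i=1}^2\partial_{x_i}\big((u-U)_i(u-c)\big)-\nabla p-\Omega u^\perp.
\]
Therefore, for any $B\geq\ell_j^\alpha$,
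\begin{equation}\label{G}
|G|\lesssim B^2/\ell_j\qquad\text{wherever }|\bar u-U|+|\bar u-c|\lesssim B.
\end{equation}
This is where the assumption on the pressure enters.

We define the integral of $\nu_c$ along a Lipschitz graph $z=\gamma(t)$ as the limit of the integrals of the vertical mollifications of $\nu_c$. Since $G$ is bounded, the limit exists, and Stokes' formula holds between any two such graphs.

Along a flow line this integral does not depend on $c$. From time $t_0$ to time $t$ it equals
\begin{equation}\label{M}
M(t)=-\lim_{\eta\to0}\int_{t_0}^t(\psi_\eta*_zF)(r,\gamma(r))\,dr,\qquad F=\overline{wu}-\bar w\bar u.
\end{equation}
In particular $|M(t)|\lesssim\ell_j^\alpha|t-t_0|$. The next proposition improves on this bound.

\subsection{The flux estimate}
Time is allowed to run in either direction, and $[a,b]$ denotes the closed interval between $a$ and $b$.

\begin{proposition}\label{P}
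Let $0\leq j\leq m^2$ and $|t'-t_0|\leq\tau_j$. Let $\gamma$ be a flow line of a $j$-column with velocity $U$, and suppose that $c=\bar u(t_0,\gamma(t_0))$ satisfies $|c-U|\leq B_j$. Then there is a real random variable $\zeta$, with $\E\zeta=0$ and $|\zeta|\lesssim\tau_j$, such that
\begin{align}
&|\bar u(t,\gamma(t))-c|\leq A_j&&\text{for }t\in[t_0,t'],\label{Pa}\\
&|\bar u(t',z)-c|\leq A_j&&\text{for }z\in[\gamma(t'),\gamma(t')+\zeta],\label{Pb}
\end{align}
and such that for every $j\leq k\leq j+m$
\begin{gather}
\Big|M(t')+\E\int_{\gamma(t')}^{\gamma(t')+\zeta}(\bar u(t',z)-c)\,dz\Big|\la\sigma_{j,k}\E|\zeta|+\mu_{j,k},\label{Pc}\\
\sup_{t\in[t_0,t']}|M(t)|\la B_j\E|\zeta|+\mu_{j,k}.\label{Pd}
\end{gather}
\end{proposition}

The left-hand side of \eqref{Pc} is unchanged if $c$ is replaced by any other constant, because $\E\zeta=0$. The case $k=j$ of \eqref{Pc} and \eqref{Pd} follows from \eqref{Pb}, the bound $|\zeta|\lesssim\tau_j$ and the trivial bound on $M$. So only $k>j$ needs a proof.

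The random variables are built from $\zeta=0$ by finitely many explicit operations, so their laws depend measurably on the data. One of these operations is \emph{recentring}. Given a bounded $\zeta$, we multiply its positive or its negative part by a constant in $[0,1]$ to obtain $\zeta'\in[0,\zeta]$ with $\E\zeta'=0$ and $\E|\zeta-\zeta'|=|\E\zeta|$.

\section{Proof of the flux estimate}\label{s:ind}
We use downward induction on $j$. For $j=m^2$ we have $\tau_j=\ell_j$, $A_j=\ell_j^{\alpha/2}$ and $\mu_{j,k}\geq\ell_j^\alpha\tau_j$. So $\zeta=0$ works, by the H\"older continuity of $u$ in space and time and the trivial bound on $M$.

Now assume Proposition \ref{P} for $j+1$, and put
\[
A=A_{j+1},\quad B=B_{j+1},\quad\epsilon=\epsilon_j,\quad g=\epsilon B_j,\quad n=\lceil\tau_j/\tau_{j+1}\rceil.
\]
Then $nA\ll B$ and $ng\ll A$. Moreover, for $j<k\leq j+m$,
\begin{equation}\label{rec}
\sqrt n\,\sigma_{j+1,k}+ng+\ell_j^\alpha\lesssim\sigma_{j,k}\leq B_j,\qquad n\mu_{j+1,k}\lesssim\mu_{j,k}.
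\end{equation}
Over a time $\tau_j$, the flow map of a $j$-column or of a $(j+1)$-column has derivative $1+O(\epsilon)$. We first lengthen the time interval, and then widen the column.

\subsection{Longer times}
\begin{lemma}\label{time}
Let $\gamma$ be a flow line of a $(j+1)$-column, let $|t'-t_0|\leq\tau_j$, and suppose that $c=\bar u(t_0,\gamma(t_0))$ satisfies $|c-U|\leq B/8$. Then the conclusions of Proposition \ref{P} with index $j$ hold for this column, with ``$\la A$'' in place of ``$\leq A_j$'' in \eqref{Pa} and \eqref{Pb}.
\end{lemma}

The proof occupies this subsection. Divide $[t_0,t']$ into $n$ equal parts by times $t_0,\dots,t_n=t'$. Let $\Psi_t(s)$ be the flow line with height $s$ at time $t_0$. We call $s$ its \emph{label}, and put $u_i(s)=\bar u(t_i,\Psi_{t_i}(s))$.

A label is \emph{admissible} if $|u_i(s)-U|\leq B/2$ for some $i$. In that case \eqref{Pa} shows inductively that $u_i(s)$ changes by at most $A$ from one index to the next, and that $|u_i(s)-U|\leq B/2+nA$ for all $i$.

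Fix an admissible base label $s_*$. Let $V_t(s)$ be the integral of $\nu_c$ along the flow line $s_*$ from $t_0$ to $t$, and then vertically to $\Psi_t(s)$. Write $V_i=V_{t_i}$. Then $V_i'=u_i-c+O(g)$ wherever $|u_i-U|\lesssim B$.

For admissible $s$ and $i'=i\pm1$, apply Proposition \ref{P} to the flow line $s$ from $t_i$ to $t_{i'}$. Express the resulting displacement in labels and recentre it. We obtain a random label $s+\zeta$ with $\E\zeta=0$, which we call the \emph{step} from $(i,s)$ to $i'$. Its \emph{window} is the convex hull of the support of its law. By \eqref{Pb} and \eqref{Pa}, both $u_i$ and $u_{i'}$ are within $2A$ of $u_i(s)$ on the window.

If all labels in $[s_*,s]$ are admissible, then for $j+1\leq k\leq j+1+m$
\begin{equation}\label{step}
|\E V_{i'}(s+\zeta)-V_i(s)|\la(\sigma_{j+1,k}+g)\E|\zeta|+g|s-s_*|+\mu_{j+1,k}.
\end{equation}
Indeed, this is \eqref{Pc} with two additional errors. Stokes' formula between the flow lines $s_*$ and $s$ costs $O(g|s-s_*|)$, by \eqref{G}. Recentring changes $\zeta$ by $O(\epsilon\E|\zeta|)$ in $L^1$, and so costs $O(g\E|\zeta|)$.

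Since $\zeta$ has mean zero, we also have
\begin{equation}\label{onesided}
\E|\zeta|\leq2|r-s|\qquad\text{for every label $r$ outside the window.}
\end{equation}

The next lemma shows that a well in the graph of $V_i$ persists for all $i$. Translate the labels so that $s_*=0$. Let $e$ be a unit vector, and let $W_i$ be $e\cdot V_i$ minus an affine function independent of $i$. Then \eqref{step} holds for $W$. On the window of the step from $(i,s)$ to $i'$, both $W_i'$ and $W_{i'}'$ are within $3A$ of $W_i'(s)$.

\begin{lemma}\label{cone}
Let $\delta\geq100A$, $\rho\geq A^{1/\alpha}$ and $\Lambda\geq100\delta\rho$. Suppose that for some $i_*$ and some $b_-<0<b_+$ we have $|u_{i_*}-U|\leq B/4$ on $[b_-,b_+]$ and
\[
W_{i_*}(s)\geq2\delta|s|-\delta\rho\ \text{ on }[b_-,b_+],\qquad W_{i_*}(0)=0,\qquad W_{i_*}(b_\pm)\geq4\delta|b_\pm|+2\Lambda.
\]
Then for every $i$ there is an interval $I_i$ with the following properties.
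\begin{enumerate}
\item[(a)] There are $s_0,s_1\in I_i\cap[-9\rho,9\rho]$ with $W_i'(s_0)=0$, $W_i'(s_1)=\delta/2$ and $|W_i(s_0)|\leq2\delta\rho$.
\item[(b)] $W_i\geq\Lambda/2$ at both endpoints of $I_i$.
\item[(c)] $W_i(s)\geq\delta|s|-2\delta\rho$ on the window of any step to $i$, provided that this window meets $I_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\vartheta=|i-i_*|/n$. By induction on $|i-i_*|$ we construct $I_i=[s_-,s_+]$ such that
\begin{gather}
W_i(s)\geq(2-\vartheta)\delta|s|-(1+\vartheta)\delta\rho\quad\text{on }I_i,\label{c1}\\
\min_{I_i}W_i\leq\vartheta\delta\rho,\label{c2}\\
W_i(s_\pm)\geq\pm(4-\vartheta)\delta s_\pm+(2-\vartheta)\Lambda.\label{c3}
\end{gather}
For $i=i_*$ we start from $[b_-,b_+]$. Each new interval will lie in the union of the previous one and the windows of its endpoints. Hence $|u_i-U|\leq B/4+A|i-i_*|$ on $I_i$, and \eqref{step} applies to all steps used below.

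Suppose that \eqref{c1}--\eqref{c3} hold for $i$. A minimiser $s_0$ of $W_i$ on $I_i$ satisfies $|s_0|\leq3\rho$ and $|W_i(s_0)|\leq2\delta\rho$. Both inequalities in \eqref{c3} therefore fail at $s_0$. We shrink $I_i$ so that $s_+$ and $s_-$ are the first points to the right and to the left of $s_0$ at which the respective inequality holds. Then
\[
\pm W_i'(s_\pm)\geq3\delta,\qquad\pm s_\pm\geq-3\rho,\qquad W_i'(s_0)=0.
\]
A minimiser $s_1$ of $W_i-\delta s/2$ on $I_i$ is thus an interior point, and comparison with $s_0$ gives $|s_1|\leq9\rho$. This proves (a) and (b). Inequality \eqref{c1} extends beyond $s_\pm$ for as long as $\pm W_i'\geq2\delta$, which proves (c).

By (a), no window of a step from or to $i$ contains $[-9\rho,9\rho]$. So \eqref{onesided} gives $\E|\zeta|\leq2(|s|+9\rho)$ for these steps. We use \eqref{step} with $k=j+1+m$. By \eqref{par3} we have $n(\sigma_{j+1,k}+g)\ll\delta$ and $n\mu_{j+1,k}\ll\delta\rho$. Hence such a step, started at $s$, changes the expectation of $W$ by at most
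\begin{equation}\label{err}
\frac\delta{4n}(|s|+\rho).
\end{equation}

Let $i'$ be the next index and $\vartheta'=\vartheta+1/n$. For the step from $(i,s_+)$ to $i'$,
\[
\E\big[W_{i'}(s_++\zeta)-(4-\vartheta')\delta(s_++\zeta)\big]\geq(2-\vartheta)\Lambda+\frac\delta ns_+-\frac\delta{4n}(|s_+|+\rho)\geq(2-\vartheta')\Lambda.
\]
So some point $s_+'$ of its window satisfies \eqref{c3} for $i'$. In the same way we find $s_-'$, and a point $s_0'$ in the window of $s_0$ with $W_{i'}(s_0')\leq\vartheta'\delta\rho$. The three windows are disjoint, since $W_i'$ takes well separated values on them. Hence $s_-'<s_0'<s_+'$, and \eqref{c2} holds on $I_{i'}=[s_-',s_+']$.

Finally let $s\in I_{i'}$, and consider the step from $(i',s)$ back to $i$. If its window extends to the right of $s_+$, then it meets the window of $s_+$, and $W_i'\geq3\delta-9A\geq2\delta$ on the union of the two. The situation on the left is symmetric. So \eqref{c1} holds for $W_i$ on the whole window. Jensen's inequality and \eqref{err} now give \eqref{c1} for $W_{i'}(s)$.
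\end{proof}

Successive forward steps define a Markov chain $S_i$, which is a martingale. Put $\Delta=L^7A$. A \emph{barrier} is a compact interval $I$ of length at most $1$ such that $|u_i-U|\leq B/4$ on $I$ for all $i$, and $\max_i\osc_Iu_i=\Delta$.

\begin{lemma}\label{barrier}
Let $I$ be a barrier. Then $|u_i(s)-u_{i'}(s')|\lesssim\Delta$ for all $s,s'\in I$ and all indices $i,i'$. Moreover, the interior of $I$ contains an interval, its \emph{core}, with two properties. No window contains the core. If the chain starts in the core, at any index, then it leaves the interior of $I$ with probability at most $\frac12$.
\end{lemma}
\begin{proof}
Choose $i_*$ and $b_-<b_+$ in $I$ with $|u_{i_*}(b_+)-u_{i_*}(b_-)|=\Delta$. Let $e$ be either of the two orthogonal unit vectors with $e\cdot(u_{i_*}(b_+)-u_{i_*}(b_-))=\Delta/\sqrt2$.

Let $\lambda$ range over the interval of length $\Delta/4$ centred at the mean of the two numbers $e\cdot(u_{i_*}(b_\pm)-c)$. Let $Z(\lambda)$ minimise $e\cdot V_{i_*}(s)-\lambda s$ on $[b_-,b_+]$; the choice of base label does not affect this. The function $Z$ is nondecreasing. Each $Z(\lambda)$ is an interior point, so $e\cdot V_{i_*}'(Z(\lambda))=\lambda$. By H\"older continuity,
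\[
\Delta^{1/\alpha}\lesssim|Z(\lambda)-b_\pm|\leq1.
\]

Divide the range of $\lambda$ into $L$ equal parts. Each of the two monotone functions $|Z-b_\pm|$ varies by a factor larger than $2$ on only $O(|\log\ell|)$ parts. Choose a part on which neither does, and let $h$ be the smallest value that they take there. Then $Z$ varies by at most $h$ on this part. By the weak type maximal inequality for the measure $dZ$, there is a $\lambda_0$ in its middle third with
\[
|Z(\lambda_0+\lambda)-Z(\lambda_0)|\lesssim hL|\lambda|/\Delta\qquad\text{for }|\lambda|\leq\Delta/(12L).
\]

Take $Z(\lambda_0)$ as base label, translate it to $0$, and put $W_i(s)=e\cdot(V_i(s)-V_{i_*}(0))-\lambda_0s$. For the same range of $\lambda$,
\[
\min_{[b_-,b_+]}\big(W_{i_*}(s)-\lambda s\big)=-\int_0^\lambda Z(\lambda_0+\lambda')\,d\lambda'.
\]
Let $\delta\leq\Delta/L^3$. The choices $\lambda=\pm2\delta$ give $W_{i_*}\geq2\delta|s|-\delta\rho$ with $\rho=ChL\delta/\Delta$. The choices $\lambda=\pm\Delta/(12L)$ give
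\[
W_{i_*}(b_\pm)-4\delta|b_\pm|\geq\Big(\frac\Delta{12L}-8\delta\Big)h\geq2\Lambda,\qquad\Lambda:=\frac{\Delta h}{25L}.
\]
So Lemma \ref{cone} applies with each of the pairs
\[
(\delta_1,\rho_1)=(\Delta L^{-3},\,ChL^{-2}),\qquad(\delta_2,\rho_2)=(\Delta L^{-6},\,ChL^{-5}).
\]

We take $[-9\rho_2,9\rho_2]$ as the core. By (a), no window contains it, and every $W_i'$ has a zero in it. As $I$ is a barrier, it follows that $|W_i'|\leq2\Delta$ on $I$ for all $i$. Using both choices of $e$, we obtain the first assertion. We also obtain $|W_i(s)|\lesssim\Delta(|s|+\rho_2)$ on $I$.

Let $\rho'=c_0h/L$, where $c_0$ is a small constant. Then $J=[-\rho',\rho']$ lies in the interior of $I$, contains $[-9\rho_1,9\rho_1]$, and $W_i<\Lambda/2$ on $J$. By (a) and (b), $J$ is contained in every interval $I_i$ belonging to the first pair.

Start the chain in the core. Stop it when it leaves $J$, or at the index $n$, and let $\iota$ be the stopping index. We use (c) for the first pair and \eqref{err} for the second:
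\[
\delta_1\rho'\,\mathbb P(S_\iota\notin J)-2\delta_1\rho_1\leq\E W_\iota(S_\iota)\lesssim\Delta\rho_2+\delta_2\rho'.
\]
Hence $\mathbb P(S_\iota\notin J)\lesssim1/L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{time}]
Take the label of $\gamma$ as base label, translate it to $0$, and start the chain at $S_0=0$.

Suppose first that $\osc_\R u_i<\Delta$ for all $i$. Since $\frac d{dt}\int_\T\bar u\,dz=\int_\T G\,dz$, the vertical mean of $\bar u$ changes by $O(g)$. So $|u_i-c|\lesssim\Delta$ everywhere.

Otherwise, by continuity and periodicity, we can place $L$ consecutive intervals on each side of $0$, each of length at most $1$ and with $\max_i\osc u_i=\Delta$. On them $|u_i-U|\leq B/8+L\Delta+nA\leq B/4$, so they are barriers. By Lemma \ref{barrier}, $|u_i-c|\lesssim L\Delta$ on their union. The chain cannot jump over a core. To leave the union it must therefore visit $L$ cores in turn and escape from each of their barriers. By the strong Markov property this has probability at most $2^{1-L}$. If it happens, we freeze the chain, which remains a martingale.

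In both cases $|u_i-c|\la A$, for all $i$, on an interval containing all values of the chain. This gives the required form of \eqref{Pa}; intermediate times are covered by the induction hypothesis.

Let $\zeta_i=S_{i+1}-S_i$ and $Q=(\sum\zeta_i^2)^{1/2}\leq1$. Burkholder's weak type inequality for the square function \cite{Bu} states that $\mathbb P(Q>\lambda)\leq C\E|S_n|/\lambda$ for $\lambda>0$, with an absolute constant $C$. Integrating over $2^{-L}\leq\lambda\leq1$ gives
\[
\sum_i\E|\zeta_i|\leq\sqrt n\,\E Q\lesssim\sqrt n\,\big(L\,\E|S_n|+2^{-L}\big).
\]
We now add up \eqref{step}, using $\E|S_i|\leq\E|S_n|$ and \eqref{rec}. The frozen steps contribute $O(n2^{-L})$. Thus, for all $i$,
\begin{equation}\label{sum}
|\E V_i(S_i)|\la\sigma_{j,k}\E|S_n|+\mu_{j,k}.
\end{equation}
Let $\zeta$ be the recentring of $\Psi_{t'}(S_n)-\gamma(t')=(1+O(\epsilon))S_n$. Then $|\zeta|\lesssim n\tau_{j+1}\lesssim\tau_j$, and the required form of \eqref{Pb} holds. Recentring costs $O(g\E|S_n|)$, so \eqref{sum} with $i=n$ gives \eqref{Pc}.

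Finally, let $t\in[t_i,t_{i+1}]$. We have $M(t)=V_t(0)=V_t(S_i)+O(B|S_i|)$. Unless the chain is frozen, Stokes' formula and \eqref{Pd} for $j+1$ give
\[
|V_t(S_i)-V_i(S_i)|\la B\,\E\big(|\zeta_i|\,\big|\,S_i\big)+g|S_i|+\mu_{j+1,k}.
\]
Taking expectations and using \eqref{sum} yields \eqref{Pd}.
\end{proof}

\subsection{Wider columns}
Now consider a $j$-column with axis $X$, and let $t_0,t',c$ be as in Proposition \ref{P}. For $|y|\leq2\ell_j$, the \emph{subcolumn} $y$ is the $(j+1)$-column with axis
\[
X^y(t)=X(t_0)+y+(t-t_0)c.
\]
Its averages are denoted by $f^y$. As $\chi_j=\varphi_{\ell_j}*\chi_{j+1}$, we have for $t\in[t_0,t']$
\[
\bar f=\int\theta(t,y)f^y\,dy,\qquad\theta(t,y)=\varphi_{\ell_j}(X(t)-X^y(t)),\qquad|u^y-\bar u|\lesssim\ell_j^\alpha\ll A.
\]
Put $\theta_0(y)=\theta(t_0,y)+2^{-L}\ell_j^{-2}$ for $|y|\leq2\ell_j$. The explicit form of $\varphi$ shows that $|\nabla\varphi|\lesssim L^2(\varphi+2^{-L})$. By Gr\"onwall's inequality,
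\begin{equation}\label{theta}
\tfrac12\theta_0\leq\theta+2^{-L}\ell_j^{-2}\leq2\theta_0,\qquad\tau_j|\partial_t\theta|\la\epsilon\,\theta_0.
\end{equation}

\begin{lemma}\label{piece}
Let $t_1,t_2\in[t_0,t']$, and let $\gamma$ be any flow line of the $j$-column with $|\bar u(t_1,\gamma(t_1))-c|\la A$. Let $\gamma^y$ be the flow line of the subcolumn $y$ through $(t_1,\gamma(t_1))$. With $t$ ranging over $[t_1,t_2]$, put
\[
q^y=\gamma^y-\gamma,\qquad H=\max_{t,y}|q^y(t)|,\qquad D=\max_t\int\theta_0|q^y(t)|\,dy.
\]
Then
\begin{equation}\label{tube}
|\bar u(t,z)-c|\la A\qquad\text{for }|z-\gamma(t)|\leq H.
\end{equation}
Moreover, there is a random variable $\zeta=O(\tau_j)$ such that $|\bar u(t_2,\cdot)-c|\la A$ on $[\gamma(t_2),\gamma(t_2)+\zeta]$,
\begin{equation}\label{mean}
|\E\zeta|\la\epsilon D,\qquad\int\theta_0|q^y(t_2)|\,dy\lesssim\E|\zeta|+2^{-L},
\end{equation}
and \eqref{Pc}, \eqref{Pd} hold on $[t_1,t_2]$ with $\E|\zeta|+D$ in place of $\E|\zeta|$.
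\end{lemma}
\begin{proof}
We have
\begin{equation}\label{qdot}
\dot q^y=(w^y-\bar w)(t,\gamma)+O(\epsilon|q^y|/\tau_j).
\end{equation}
The first term has $\theta$-average zero. So \eqref{theta} gives
\begin{equation}\label{avg}
\Big|\int\theta(t,y)q^y(t)\,dy\Big|\la\epsilon D\leq2\epsilon H.
\end{equation}
Hence there are $y,y'$ and a time $t^\sharp$ at which $\gamma^y-\gamma^{y'}\geq H/2$.

Let $\Psi^y_t$ denote the flow map of the subcolumn $y$ from time $t_1$. The map $\mathcal T_t=(\Psi^{y'}_t)^{-1}\circ\Psi_t^y$ has derivative $1+O(\epsilon)$. So $\mathcal T_{t^\sharp}(s)\geq s+H/4$ for $|s-\gamma(t_1)|\leq4H$. If $s\leq s'\leq s+H/4$ lie in this range, then by continuity $s'=\mathcal T_t(s)$ for some $t$. In other words, the flow lines $\Psi^y(s)$ and $\Psi^{y'}(s')$ meet.

Apply Lemma \ref{time} along one of these lines up to the meeting point, and then back along the other. This transfers the bound $|\bar u(t_1,\cdot)-c|\la A$ from either of $s,s'$ to the other. Sixteen repetitions in each direction give the bound for $|s-\gamma(t_1)|\leq4H$. Transporting it with $\Psi_t^y$, again by Lemma \ref{time}, proves \eqref{tube}.

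Let $\zeta^y$ and $M^y$ be given by Lemma \ref{time} for $\gamma^y$ on $[t_1,t_2]$. Choose $y$ at random with density $\theta(t_2,\cdot)$, and put $\zeta=q^y(t_2)+\zeta^y$. The bound on $\bar u(t_2,\cdot)$ follows from \eqref{tube} and Lemma \ref{time}. Since $\E\zeta^y=0$, both $|q^y(t_2)|$ and $\frac12\E|\zeta^y|$ are at most $\E(|\zeta|\mid y)$. Together with \eqref{theta} and \eqref{avg}, this proves \eqref{mean}.

Let $N^y(t)$ be the integral along $\gamma$, from $t_1$ to $t$, of the form $\nu_c$ of the subcolumn $y$. By Stokes' formula, \eqref{G} and \eqref{tube},
\begin{equation}\label{N}
N^y(t)=M^y(t)+\int_{\gamma^y(t)}^{\gamma(t)}(u^y-c)\,dz+O\Big(\frac g{\tau_j}\int_{[t_1,t_2]}|q^y|\,dr\Big).
\end{equation}
In particular $\int\theta_0|N^y(t)|\,dy\la B_j(\E|\zeta|+D)+\mu_{j,k}$. Integration by parts in time gives
\[
M(t)=\int\theta(t,y)N^y(t)\,dy-\int_{t_1}^t\!\int\partial_t\theta\,N^y\,dy\,dr.
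\]
This proves the stated form of \eqref{Pd}. By \eqref{theta}, the last term is $\la g(\E|\zeta|+D)+\mu_{j,k}$. In the first term we take $t=t_2$, insert \eqref{N}, and use \eqref{Pc} for each subcolumn. Replacing $u^y$ by $\bar u$ in the vertical integral then costs $O(\ell_j^\alpha\E|\zeta|)$. By \eqref{rec} we obtain the stated form of \eqref{Pc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
It remains to absorb $D$ and to restore the zero mean. Let $D_0$ be the quantity $D$ for the given flow line $\gamma$ on $[t_0,t']$, and let $t^*$ be the first time at which it is attained.

Lemma \ref{piece} on $[t_0,t^*]$ gives a displacement $\zeta_1$ with $D_0\lesssim\E|\zeta_1|+2^{-L}$. Conditionally on $\zeta_1$, apply the lemma on $[t^*,t']$ to the flow line $\gamma_1$ through $(t^*,\gamma(t^*)+\zeta_1)$. This gives a displacement $\zeta_2$. All the flow maps are $2$-Lipschitz, so the second application has $D\lesssim D_0+|\zeta_1|$. Put
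\[
\zeta=\gamma_1(t')+\zeta_2-\gamma(t')=(1+O(\epsilon))\zeta_1+\zeta_2.
\]
By \eqref{mean}, $|\E(\zeta\mid\zeta_1)-\zeta_1|\la\epsilon(D_0+|\zeta_1|)$. It follows that
\[
D_0+\E|\zeta_1|+\E|\zeta_2|\lesssim\E|\zeta|+2^{-L},\qquad|\E\zeta|\la\epsilon(\E|\zeta|+2^{-L}).
\]

Applying \eqref{tube} to each flow line between $\gamma$ and $\gamma_1$ shows that $|\bar u-c|\la A$ in the strip between them. Since $A\ll A_j$, we obtain \eqref{Pa} and \eqref{Pb}. The integral of $\nu_c$ around this strip is $O(g|\zeta_1|)$, and its integral along any vertical cross-section is $O(B_j|\zeta_1|)$. Adding the estimates for the two time intervals therefore gives \eqref{Pc} and \eqref{Pd}. Finally we recentre $\zeta$, at a cost $\la g(\E|\zeta|+2^{-L})$. This completes the induction.
\end{proof}

We record a by-product of the proof.

\begin{lemma}\label{grad}
In Proposition \ref{P} with $j=0$ there is an $H\in[0,1]$ such that $|\bar u(t_0,z)-c|\leq A_0$ for $|z-\gamma(t_0)|\leq H$, and
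\[
\Big|\int_{t_0}^t\overline{\nabla w}(r,\gamma(r))\,dr\Big|\lesssim H/\ell\qquad\text{for }t\in[t_0,t'].
\]
\end{lemma}
\begin{proof}
Take $H$ from Lemma \ref{piece} on $[t_0,t']$. We have $\overline{\nabla w}=\int\nabla\varphi_\ell(X-X^y)(w^y-\bar w)\,dy$. By \eqref{qdot}, the time primitive of $(w^y-\bar w)(t,\gamma)$ is $O(H)$. The weight, as a function of time with values in $L^1_y$, has size and total variation $O(1/\ell)$. Now integrate by parts in time.
\end{proof}

\section{Proof of conservation of energy in H\"older spaces}\label{s:en}
\subsection{Solutions with a regular pressure}\label{s:reg}
We prove Theorem \ref{B} under assumption (i). Write $A,B,\tau,\epsilon$ for the parameters with $j=0$. From now on $\bar f=\chi_0*f$ is regarded as a function of $(t,x,z)$. Fix $t_0<t'\leq t_0+\tau$. We construct a test function on $[t_0,t']$ which is constant along flow lines.

\smallskip\noindent\emph{Step 1: the initial value.}
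Let $h(x,z)$ be the largest $r\leq1$ such that $\osc_{[z-r,z+r]}u(t_0,x,\cdot)\leq5A$. Then $h\gtrsim A^{1/\alpha}$. There is a smooth $\phi_0:\T^3\to\R^2$ with
\begin{equation}\label{phi0}
|\phi_0-u(t_0)|\lesssim A,\qquad|\nabla\phi_0|\lesssim A/\ell,\qquad|\partial_z\phi_0|\lesssim A/h.
\end{equation}
To see this, take a horizontal grid of points $x_k$ with mesh comparable to $\ell$. Define $h_k(z)$ like $h(x_k,z)$, but with $6A$ in place of $5A$. The function $h_k$ is $1$-Lipschitz, and $h_k\geq h(x,\cdot)$ when $|x-x_k|\lesssim\ell$. A Whitney partition of unity in $z$ at scale $h_k$ gives a function within $6A$ of $u(t_0,x_k,\cdot)$ whose derivative is $O(A/h_k)$. Glue these functions with a horizontal partition of unity at scale $\ell$.

\smallskip\noindent\emph{Step 2: transport.}
For each $(x,z)$ define
\[
X=x+(t-t_0)\phi_0(x,z),\qquad\dot Z=\bar w(t,X,Z),\quad Z(t_0)=z.
\]
Then $Z$ is a flow line of the $0$-column with axis $X$, and Proposition \ref{P} applies to it.

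Flow the convex hull of the range of $Z(t')+\zeta$ back to time $t_0$ in this column. By \eqref{Pb} and \eqref{Pa}, we obtain an interval on which $u(t_0,x,\cdot)$ oscillates by less than $5A$. If $h<1$, this interval cannot contain $[z-h,z+h]$. As in \eqref{onesided}, we conclude that $\E|\zeta|\lesssim h$; for $h=1$ this is trivial. So \eqref{Pd}, \eqref{par3} and Lemma \ref{grad}, in which $H\leq h$, give
\begin{equation}\label{Mh}
|M(t)|\la Bh,\qquad\Big|\int_{t_0}^t\nabla\bar w(r,X,Z)\,dr\Big|\lesssim h/\ell.
\end{equation}

Any derivative $\partial$ in $(x,z)$ satisfies $\frac d{dt}\partial Z=\partial_z\bar w\,\partial Z+\nabla\bar w\cdot\partial X$, where $\partial X$ is affine in $t$. We integrate the last term by parts, and use \eqref{phi0}, \eqref{Mh} and Gr\"onwall's inequality. The result is
\[
\frac{\partial(X,Z)}{\partial(x,z)}=\begin{pmatrix}\mathrm{Id}+O(\epsilon)&O(\epsilon\ell/h)\\O(h/\ell)&1+O(\epsilon)\end{pmatrix}.
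\]
The determinant is $\mathcal J=1+O(\epsilon)$. Thus $(X,Z)$ is a local diffeomorphism of $\T^3$ homotopic to the identity, and hence a diffeomorphism.

Define a Lipschitz function $\phi$ by $\phi(t,X,Z)=\phi_0(x,z)$. By \eqref{Pa}, and by inverting the matrix above,
\begin{equation}\label{phi}
\partial_t\phi+\phi\cdot\nabla\phi+\bar w\,\partial_z\phi=0,\qquad|\phi-\bar u|\lesssim A,\qquad|\nabla\phi|\lesssim A/\ell.
\end{equation}

\smallskip\noindent\emph{Step 3: the energy balance.}
Equations \eqref{moll} and \eqref{phi} give
\begin{align*}
\frac12\frac d{dt}\int\big(|\bar u|^2-|\bar u-\phi|^2\big)={}&\int\big((\bar u-\phi)\otimes(\bar u-\phi)+R\big):\nabla\phi\\
&+\int(\nabla\bar p+\Omega\bar u^\perp)\cdot(\bar u-\phi)+\int F\cdot\partial_z\phi.
\end{align*}
The first two integrals on the right are $O(A^3/\ell)$. In the third we change variables to $(x,z)$. For each component of $\phi$,
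\[
\mathcal J\,(\partial_z\phi^i)(t,X,Z)=\det\frac{\partial(X,\phi_0^i)}{\partial(x,z)}.
\]
The right-hand side is a polynomial of degree at most two in $t$, and it is $O(A/h)$ on $[t_0,t']$. So its total variation is also $O(A/h)$. We mollify $F$ vertically, integrate by parts in time for each $(x,z)$, and pass to the limit using \eqref{M}. By \eqref{Mh},
\[
\Big|\int_{t_0}^{t'}\!\!\int F\cdot\partial_z\phi\Big|\la\int_{\T^3}\frac Ah\,Bh\,dx\,dz=AB.
\]
Hence $\int|\bar u|^2$ changes by $\la AB+\tau A^3/\ell$ on $[t_0,t']$. Summing over $O(1/\tau)$ intervals, we see that its change between any two times is $\la AB/\tau+A^3/\ell$. By \eqref{par2} this tends to zero with $\ell$. So $E$ is constant.\qed

\subsection{H\"older regularity of the pressure}
Under assumption (ii), Theorem \ref{B} follows from the next proposition: apply case (i) on compact time intervals, with a slightly smaller $\alpha$. The proof inverts the free transport operator away from its characteristic set, as in the theory of velocity averaging \cite{GLPS}.

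\begin{proposition}
Under the hypotheses of Theorem \ref{B} with (ii), we have $p\in L^\infty_{\mathrm{loc}}((0,T);C^\beta(\T^2))$ for every $\beta<2\alpha$.
\end{proposition}
\begin{proof}
Let $p_K$ be the Littlewood--Paley block of $p$ at a large dyadic frequency $K$. We show that $|p_K|\lesssim K^{-2\alpha}\log K$, uniformly on compact time intervals. Translate the point under consideration to $(t,x)=(0,0)$, and lift $x$ to $\R^2$. Put $u_*(z)=u(0,0,z)$, and let $\varrho_0(t)$ be a fixed cutoff equal to $1$ near $0$.

By \eqref{peq}, $p_K$ is $C^\alpha$ in time, uniformly in $K$. So time frequencies above $K^2$ contribute $O(K^{-2\alpha})$ to $\varrho_0p_K$. The rest of $p_K(0,0)$ is a sum of $O(\log K)$ terms of the form
\[
\int\varrho_0\,p\,\check a\,dt\,dx,\qquad\check a(t,x)=\int e^{i(\omega t+k\cdot x)}a(\omega,k)\,d\omega\,dk.
\]
Each symbol $a$ is supported in a cone of small fixed aperture, in the region $|k|\sim K$, $|\omega|+|k|\sim\Lambda$, for some $K\leq\Lambda\leq K^2$. It is bounded, and each derivative in $\omega$ or $k$ gains a factor $\Lambda^{-1}$ or $K^{-1}$, respectively. It suffices to bound each term by $CK^{-2\alpha}$.

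By (ii) and compactness, $\max_z|\omega+k\cdot u_*(z)|\gtrsim|\omega|+|k|$. So there are a uniform $r>0$ and a function $\psi(z)\geq0$, with integral $1$ and bounded $C^1$ norm, such that
\[
|\omega+k\cdot v|\gtrsim\Lambda\quad\text{on the support of $a$, if }z\in\operatorname{supp}\psi\text{ and }|v-u_*(z)|\leq r.
\]
When $\Lambda/K$ exceeds a large constant we take $\psi=1$. For such $z$ and $v$ define
\begin{gather*}
q(\omega,k)=|k|^2\int_\T\frac{\psi(z)\,dz}{(\omega+k\cdot u_*(z))^2}\sim\frac{K^2}{\Lambda^2},\\
\Theta(t,x,z,v)=\psi(z)\int\frac{e^{i(\omega t+k\cdot x)}\,a}{iq\,(\omega+k\cdot v)}\,d\omega\,dk.
\end{gather*}
The function $(\partial_t+v\cdot\nabla)\Theta$ is independent of $v$ and has integral zero in $x$. Furthermore,
\begin{equation}\label{repro}
\nabla\cdot\int_\T\nabla_v\Theta(t,x,z,u_*(z))\,dz=-\check a.
\end{equation}
The weight $\mathcal W=\Lambda K^2(1+\Lambda|t|+K|x|)^{-10}$ has bounded integral, and
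\[
|\Theta|+K|\nabla_v\Theta|+\Lambda|\nabla_v^2\Theta|+|\nabla\nabla_v\Theta|+K|\partial_z\Theta|+K|\partial_z\nabla_v\Theta|\lesssim\mathcal W.
\]
For $\partial_z\Theta$ we have used that $\psi'=0$ unless $\Lambda\sim K$.

We now use \eqref{moll} with a smooth Fourier cutoff in $(x,z)$ at scale $1/K$ which leaves the frequencies of $a$ unchanged. Let $\varrho(t,x)$ be a fixed cutoff near the origin, on whose support $\varrho_0=1$ and $|\bar u-u_*|\leq r$. Multiply \eqref{moll} by $\varrho\,\nabla_v\Theta(t,x,z,\bar u)$ and integrate. By the decay of $\mathcal W$, differentiating or removing a cutoff costs $O(K^{-1})$.

By the chain rule, the transport terms give
\[
-\int\varrho\,\big[(\partial_t+v\cdot\nabla)\Theta+\bar w\,\partial_z\Theta\big]_{v=\bar u}+O(K^{-1})=O(K^{-1}).
\]
The Coriolis term is also $O(K^{-1})$. The spatial derivatives of $\bar u$ are $O(K^{1-\alpha})$. So, after integration by parts, the terms containing $R$ and $F$ are bounded by multiples of
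\[
K^{-2\alpha}(1+K^{1-\alpha}/\Lambda)\quad\text{and}\quad K^{-\alpha}(K^{-1}+K^{1-\alpha}/\Lambda).
\]
Both are $O(K^{-2\alpha})$. In the pressure term we replace $\bar u$ by $u_*$. Since $|\nabla\bar p|\lesssim K^{1-\alpha}$ and $|\bar u-u_*|\lesssim K^{-\alpha}(1+K|t|+K|x|)$, this costs $O(K^{1-2\alpha}/\Lambda)$. Now \eqref{repro} gives $|\int\varrho_0\,p\,\check a|\lesssim K^{-2\alpha}$.
\end{proof}

\subsection{Optimality of the exponent}
Let $0<\alpha<\frac13$. By \cite[Theorem 1.1]{GR} there is a nonzero weak solution $u\in C^\alpha(\R\times\T^2)$ of the two-dimensional Euler equations with compact support in time. After a rescaling and a translation, its support lies in $(0,T)$. The pressure of a periodic Euler flow in $L^\infty_tC^\alpha$, $\alpha<\frac12$, belongs to $L^\infty_tC^{2\alpha}$ \cite{CD}.

The field $u$ is divergence-free, and it has mean zero by conservation of momentum. So $\Omega u^\perp$ is the gradient of a function in $L^\infty_tC^{1}$, which can be absorbed into the pressure. With $w=0$ we obtain a $z$-independent type I weak solution whose energy is not constant. It also satisfies the wall and symmetry conditions of \cite{BMT}. This completes the proof of Theorem \ref{B}.\qed

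\section{Conclusion}\label{s:con}
The exponent $\frac12$ is not the threshold for energy conservation of type I weak solutions. We have obtained the following criteria.
\begin{enumerate}
\item If $w\in L^2_tL^2$ and $u\in L^4_tB^\alpha_{4,\infty}$, energy is conserved for $\alpha\geq\frac{3-\sqrt5}2$.
\item If $w$ is bounded, $u\in L^\infty_tC^\alpha$ and $p\in L^\infty_tC^{2\alpha}$, the threshold is exactly $\frac13$.
\item In the second criterion, conservation for $\alpha>\frac13$ needs no assumption on $p$ if the curves $z\mapsto u(t,x,z)$ are never contained in a line.
\end{enumerate}
Two questions remain open. We have not determined the threshold in the class of Theorem \ref{A}; it lies between $\frac13$ and $\frac{3-\sqrt5}2$. We also do not know whether, for $\frac13<\alpha<\frac{3-\sqrt5}2$, Theorem \ref{B} holds when both (i) and (ii) are dropped.

\end{document}
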